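\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\et}{\quad\mbox{and}\quad}

\begin{document}

\title[Convergents in a Cantor set]%
  {A short construction of numbers\\ with convergents in a Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Roy and J.~Schleischitz showed that every missing digit set contains
irrational numbers whose convergents, from some point on, stay in the
set and approach their limit at an essentially prescribed rate.  We give
a shorter proof, based on the recurrence that generates Sturmian words.
It also sharpens their estimate and yields examples that are not
Liouville numbers.
\end{abstract}

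\maketitle

\section{Introduction and statement of the main result}
\label{intro}

Fix an integer $b\ge 3$ and a set $D\subsetneq\{0,1,\dots,b-1\}$ of at
least two digits.  The associated Cantor set is the compact set $C$ of
all sums $\sum_{j\ge1}d_jb^{-j}$ with $d_j\in D$.  The problem of
approximating points of such a set by rational numbers, taken either in
the set or in its complement, goes back to K.~Mahler \cite{Ma1984}.  In
their work on it, L.~Fishman and D.~Simmons \cite[\S 2.1]{FS2015} asked
whether an irrational point of the middle third Cantor set must have
infinitely many convergents outside of that set.  D.~Roy and
J.~Schleischitz \cite[Theorem 1.1]{RS2019} gave a negative answer, in
quantitative form, for every $C$.  Their theorem is part (ii) of the
following statement, with the last assertion restricted to the case
where $\{0,1\}\subseteq D$.  We obtain it from the sharper part (i).
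Here $\bN=\{1,2,\dots\}$, and convergents are written in lowest terms.

\begin{theorem}
\label{mainres}
There are positive constants $c_1=c_1(b,D)$ and $\kappa=\kappa(b)$ for
which the following holds.
\begin{itemize}
\item[(i)] Given $\psi\colon\bN\to(0,1]$, there is an irrational
$\xi\in C$ such that each convergent $p/q$ of $\xi$ with $q\ge c_1$
belongs to $C$ and satisfies
\begin{equation}
\label{eq:sharp}
 \psi(q)>\left|\xi-\frac pq\right|>(2q)^{-\kappa}\psi(q).
\end{equation}
\item[(ii)] Given $\epsilon>0$ and $\Psi\colon\bN\to(0,1]$, the same is
true with \eqref{eq:sharp} replaced by
\[
 \min\{\Psi(q),q^{-q}\}>\left|\xi-\frac pq\right|
   >c_2q^{-(1+\epsilon)q}\Psi(q),
\]
where $c_2>0$ depends only on $b$ and $\epsilon$.
\end{itemize}
When $0\in D$, one can take $c_1=1$, and the first convergent is $0/1$.
\end{theorem}

By Legendre's criterion, these numbers satisfy $|\xi-p/q|\ge 1/(2q^2)$
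for every reduced fraction $p/q\notin C$ with $q\ge c_1$.  Those of (ii)
are Liouville numbers, whereas (i) with $\psi=1$ gives a number with
finite irrationality exponent.

We borrow from \cite{RS2019} the general plan: perturb a number with
constant digits, using a fixed pre-period and recursively defined
periods, and let $\psi$ dictate the number of repetitions at each step.
Our initial congruence on a power of $b$ is also adapted from that paper.
The main work in \cite{RS2019} is to bring the resulting fractions to
lowest terms.  This is done prime by prime for the first one, and then by
an induction whose modulus changes at each step.  We use other periods,
for which the recurrence of continued fractions is a formal identity.
No greatest common divisor has to be computed, and the arithmetic reduces
to three congruences to a single modulus.  It is because this modulus is
fixed that only a bounded power of $q$ is lost in \eqref{eq:sharp}.

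The identity in question, \eqref{eq:identity} below, is classical.  It
underlies P.~E.~B\"ohmer's continued fraction \cite{Bo1927} for a number
whose digits form a characteristic Sturmian word on $\{0,b-1\}$, later
rediscovered in \cite{Dan1972,Dav1977,AD1977}.  See
\cite[Theorem 2.2]{BL2021} for the statement, and \cite{An2017} for a
short treatment of the Fibonacci word.  In fact, the convergents of
B\"ohmer's numbers can themselves be written with the digits $0$ and
$b-1$.  What we add is the passage to an arbitrary digit set, together
with the estimate \eqref{eq:sharp}.  The proof assumes none of these
results, only the basic properties of continued fractions found in
\cite[Chapter I]{ScLNM}.

\section{Proof of the theorem}
\label{sec:proof}

Let $d$ be the smallest element of $D$ and let $d+u$ be another one.
The powers of $b$ are ultimately periodic modulo $u(b-1)^2$.  So, if $N$
is a large enough multiple of the period, then $B=b^N$ satisfies
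$u(b-1)^2\mid B^2-B$.  We fix such a $B$ and define integers
\[
 M=\frac{B(B-1)}{u} \et t=\frac{dM}{b-1}.
\]
As $b-1$ divides $B-1$ and $(b-1)^2$ divides $M$, we have
\begin{equation}
\label{eq:cong}
 B^2\equiv B,\qquad tB\equiv t,\qquad t^2\equiv 0 \pmod M.
\end{equation}

To each non-empty word $w=e_1\cdots e_n$ on the alphabet $\{0,1\}$, of
length $|w|=n$, we attach the point
\[
 V(w)=\sum_{j=1}^n B^{n-j}\,(t+e_j,\,M)\in\bZ\times\bN.
\]
For non-empty words $v,w$ and an integer $k\ge0$, splitting this sum into
blocks gives
\begin{equation}
\label{eq:identity}
 V(w^kv)=A\,V(w)+V(v)
 \quad\text{with}\quad
 A=\sum_{j=0}^{k-1}B^{|v|+j|w|}.
\end{equation}
By \eqref{eq:cong}, the coefficient $A$ is congruent to $kB$ modulo $M$.

\begin{lemma}
\label{lemma:digits}
If $V(w)=(P,Q)$, then $P/Q\in C$.
\end{lemma}

\begin{proof}
Since $Q=M(B^n-1)/(B-1)=B(B^n-1)/u$, we have
\[
 \frac PQ=\frac tM+\frac uB\sum_{j=1}^n\frac{e_jB^{n-j}}{B^n-1}
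   =\sum_{j\ge1}\frac{d}{b^j}+\sum_{j\ge1}\frac{ue_j}{B^{j+1}},
\]
where $(e_j)$ is extended with period $n$.  As $B$ is a power of $b$,
adding the last sum just changes some of the digits $d$ into $d+u$.
\end{proof}

Let $s$ be the least non-negative residue of $-t$ modulo $M$.  Given
positive integers $k_1,k_2,\dots$, to be chosen later, we form the words
\[
 w_0=1,\quad w_1=1^s0 \et w_{i+1}=(w_i)^{Mk_i}\,w_{i-1}\quad(i\ge1),
\]
and the points
\[
 \ux_i=(p_i,q_i)=
 \begin{cases}
  V(w_i)   &\text{if $i$ is even,}\\
  V(w_i)/M &\text{if $i$ is odd.}
 \end{cases}
\]

\begin{lemma}
\label{lemma:recurrence}
The points $\ux_0,\ux_1$ lie in $\bZ\times\bN$ and
$\det(\ux_0,\ux_1)=1$.  For each $i\ge1$, we have
$\ux_{i+1}=a_i\ux_i+\ux_{i-1}$ with $a_i\in\bN$.
\end{lemma}

\begin{proof}
We have $\ux_0=(t+1,M)$, and \eqref{eq:identity} gives
$M\ux_1=A\ux_0+(t,M)$ with $A\equiv -tB \pmod M$.  Hence
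$\det(\ux_0,\ux_1)=(t+1)-t=1$, and $\ux_1$ is integral because, by
\eqref{eq:cong},
\[
 A(t+1)+t\equiv -t(t+1)+t=-t^2\equiv 0\pmod M.
\]
For $i\ge1$, the same identity gives $V(w_{i+1})=A_iV(w_i)+V(w_{i-1})$
with $A_i>0$ and $A_i\equiv Mk_iB\equiv0\pmod M$.  We take $a_i=A_iM$
when $i$ is odd, and $a_i=A_i/M$ when $i$ is even.
\end{proof}

\begin{lemma}
\label{lemma:convergents}
There is an irrational number $\xi$ whose convergents with denominator
at least $q_1$ are exactly the fractions $p_i/q_i$ with $i\ge1$, and
these are in lowest terms.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:recurrence}, $p_1$ and $q_1$ are coprime.  Of the two
continued fraction expansions $[g_0;g_1,\dots,g_m]$ of $p_1/q_1$, choose
the one with $m$ even.  Let $\uy=(p',q')$ represent its next to last
convergent, with $\uy=(1,0)$ if $m=0$.  Then $\det(\uy,\ux_1)=(-1)^m=1$
and, as $m\neq1$, we have $q'<q_1$.  Thus $\det(\ux_0-\uy,\ux_1)=0$, and
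so $\ux_0=\uy+h\ux_1$ for an integer $h$.  We have $h\ge0$ since
$hq_1=q_0-q'>-q_1$.  Now $\ux_2=(a_1+h)\ux_1+\uy$, and the recurrence of
Lemma \ref{lemma:recurrence} shows that $\ux_1,\ux_2,\dots$ represent the
convergents of index $m,m+1,\dots$ of
\[
 \xi=[g_0;g_1,\dots,g_m,\,a_1+h,\,a_2,\,a_3,\dots].
\]
Any earlier convergent has denominator at most $q'<q_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mainres}}]
By Lemma \ref{lemma:digits}, every $p_i/q_i$ lies in the closed set $C$,
hence so does their limit $\xi$.  We put $c_1=q_1$, which does not depend
on the $k_i$.  If $0\in D$, then $d=t=s=0$ and $(p_1,q_1)=(0,1)$.
It remains to choose the $k_i$.

Write $n_i=|w_i|$.  By definition, $q_i$ is either $B(B^{n_i}-1)/u$ or
$(B^{n_i}-1)/(B-1)$, so that
\[
 B^{n_i-1}\le q_i\le B^{n_i+1}.
\]
For $i\ge1$, once $w_i$ is known, let $k_i$ be the least positive integer
with $B^{Mk_in_i}\ge1/\psi(q_i)$.  Then
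$B^{M(k_i-1)n_i}\le1/\psi(q_i)$, by minimality if $k_i>1$ and because
$\psi\le1$ if $k_i=1$.  Since $n_{i+1}=Mk_in_i+n_{i-1}$ and
$1\le n_{i-1}\le n_i$, we get
\[
 \frac1{\psi(q_i)}\le B^{Mk_in_i}\le q_{i+1}\le B^{(Mk_i+2)n_i}
  \le\frac{B^{(M+2)n_i}}{\psi(q_i)}\le\frac{(Bq_i)^{M+2}}{\psi(q_i)}.
\]
The usual bounds for consecutive convergents now give
\[
 \psi(q_i)\ge\frac1{q_iq_{i+1}}>\left|\xi-\frac{p_i}{q_i}\right|
  >\frac1{2q_iq_{i+1}}\ge\frac{\psi(q_i)}{(Bq_i)^{M+3}}
 \qquad(i\ge1).
\]
As $Bq\le(2q)^B$, this proves (i) for any $\kappa\ge B(M+3)$.  There are
finitely many sets $D$ for a given $b$, so one value of $\kappa$ serves
for all of them.

For (ii), we apply (i) to $\psi(q)=\min\{\Psi(q),q^{-q}\}$.  Since
$\psi(q)\ge q^{-q}\Psi(q)$, the conclusion holds with
$c_2=\inf_{q\in\bN}q^{\epsilon q}(2q)^{-\kappa}>0$.
\end{proof}

\end{document}
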